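\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[centering,hmargin=1.2in,vmargin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{claim}[lemma]{Claim}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\mult{\operatorname{mult}}
\newcommand\ord{\operatorname{ord}}
\newcommand\dist{\operatorname{dist}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}

\title[Seshadri constants and the width of symmetric polytopes]{Seshadri constants on toric varieties and the lattice width of symmetric polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

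\begin{document}

\begin{abstract}
The Seshadri constant of a polarized toric variety at its general point is at most the lattice width $w$ of the associated polytope, and Ambro and Ito proved that it is at least $w/n$ in dimension $n$. We show that over the complex numbers it is at least $w/(6+\log n)$ for every centrally symmetric polytope. More generally, the loss is $O(\sqrt{\sigma}\log n)$ for a polytope of Minkowski asymmetry $\sigma$. It follows that a hypersurface through the interior lattice points of a symmetric polytope has degree at least $w/(6+\log n)-n$. The proof solves an extremal problem for plurisubharmonic functions, for which we show that $\log n$ is the exact order.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a nef line bundle on a complex projective variety $X$. The \emph{Seshadri constant} of $L$ at a smooth point $p$, introduced by Demailly \cite{Demailly}, is
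\[
\epsilon(X,L;p):=\inf_{C\ni p}\frac{L\cdot C}{\mult_pC},
\]
where $C$ runs over the integral curves through $p$. A single curve gives an upper bound for this number. A lower bound has to control all curves at once, and this is difficult even when $X$ is toric.

Let $(X_P,L_P)$ be the polarized toric variety of an $n$-dimensional lattice polytope $P$. The Seshadri constant takes the same value at all points of the open orbit, and we denote this value by $\epsilon(P)$. The orbits of one-parameter subgroups show that $\epsilon(P)$ is at most the lattice width $w(P)$. The basic result in the other direction is due to Florin Ambro and Atsushi Ito.

\begin{theorem}[{\cite[Theorem 4.10]{AI}}]\label{AIthm}
Every $n$-dimensional lattice polytope $P$ satisfies
\[
\frac{w(P)}{n}\le \epsilon(P)\le w(P).
\]
\end{theorem}

More is known in special cases. Ito showed that $\epsilon(P)=1$ if and only if $w(P)=1$ \cite{ItoCayley}, that $\epsilon(P)=w(P)$ for generalized permutohedra \cite{ItoPerm}, and that $\epsilon(P)\ge\frac34w(P)$ for polygons, where the constant is sharp \cite{ItoSurf}. So the two invariants can differ, and the problem arises of how fast their ratio can grow with the dimension. Our main result shows that for centrally symmetric polytopes the growth is at most logarithmic.

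To state it, recall that the \emph{Minkowski asymmetry} $\sigma(K)$ of a convex body $K$ is the least $\sigma$ such that a translate of $-K$ is contained in $\sigma K$. It lies between $1$ and $n$, and it equals $1$ exactly when $K$ is centrally symmetric.

\begin{theorem}\label{main}
If $P$ is a centrally symmetric lattice polytope of dimension $n$, then
\[
\frac{w(P)}{6+\log n}\le \epsilon(P)\le w(P).
\]
More generally, if $P$ is any $n$-dimensional lattice polytope and $K\subseteq P$ is a convex body of Minkowski asymmetry $\sigma$, then
\[
\epsilon(P)\ge \frac{w(K)}{\sqrt\sigma\,\bigl(6+\log(n\sqrt\sigma)\bigr)}.
\]
\end{theorem}

\begin{remark}
We do not assume that $X_P$ is smooth or that the centre of symmetry is a lattice point. The first statement applies in particular to the difference body $P-P$ of an arbitrary lattice polytope. All logarithms are natural.
\end{remark}

There is a related problem in the geometry of numbers. Let $d(P)$ be the least degree of a nonzero polynomial vanishing at all interior lattice points of $P$. Parallel hyperplanes give $d(P)\le w(P)-1$. A converse for $d(P)=0$, that is, for polytopes without interior lattice points, is Khinchine's flatness theorem. Its optimal order was found recently: in this case $w(P)\le 2n$, and $w(P)\le n$ if $P$ is symmetric (see Wang and Xue \cite{WX}, who also report a proof by Song and Zhang). For arbitrary degree, Theorem \ref{AIthm} leads to $w(P)\le n(n+d(P))$. Theorem \ref{main} replaces the factor $n$ by a logarithm.

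\begin{corollary}\label{jets}
If $P$ is a centrally symmetric lattice polytope of dimension $n$, then
\[
\frac{w(P)}{6+\log n}-n\le d(P)\le w(P)-1 .
\]
In particular $L_P$ generates $k$-jets at the general point of $X_P$ whenever $w(P)>(n+k)(6+\log n)$.
\end{corollary}

The proof of Theorem \ref{main} is analytic. Following Demailly \cite{Demailly}, we bound multiplicities of curves by means of a plurisubharmonic function with a logarithmic pole. We obtain this function by placing a local model in a region that embeds in the torus. That strategy comes from Lazarsfeld's bound for the Seshadri constant of an abelian variety in terms of its shortest period \cite{LazPeriods}, where the model is a Euclidean ball. In our setting the periods are measured in an arbitrary norm, and replacing it by a Euclidean norm may cost a factor $\sqrt n$. We start instead from the Green function of a strip and take a maximum over the dual unit ball, a device familiar from Lundin's formula for extremal functions \cite{Lundin}. The resulting function has an exponentially small tail. A Euclidean norm is needed only to cut off this tail, so the dimension enters through its logarithm.

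We call the local models \emph{pole functions}, and we write $\gamma(K)$ for the infimum of their costs (Definition \ref{poledef}). The following result determines the largest value of $\gamma$ on symmetric bodies up to a constant factor.

\begin{theorem}\label{sharp}
There are absolute constants $c,C>0$ such that, for all large $n$, every $n$-dimensional symmetric convex body satisfies $\gamma(K)\le C\log n$, while the cross-polytope satisfies $\gamma(K)\ge c\log n$. The simplex satisfies $\gamma(K)\ge c\sqrt n$.
\end{theorem}

Two questions are left open. We do not decide whether $w(P)/\epsilon(P)$ is bounded independently of $n$ for symmetric polytopes. Nor do we prove a logarithmic bound for all polytopes, since our loss is still polynomial when $\sigma$ is a power of $n$. The lower bounds in Theorem \ref{sharp} concern pole functions and not Seshadri constants. They show that a better choice of local model cannot answer either question.

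\section{Background}

\subsection{Toric varieties and convex bodies}

We work over $\C$ and refer to \cite{CLS} for toric geometry. Let $M$ be a lattice of rank $n$ with dual lattice $N$. We write points of $N_\C$ as $z=x+iy$ with $x,y\in N_\R$, and identify the torus with
\[
T=N_\C/2\pi iN .
\]
The character of $u\in M$ is $\chi^u(z)=e^{\langle u,z\rangle}$, and the identity $1\in T$ is the class of $z=0$. Thus $\epsilon(P)=\epsilon(X_P,L_P;1)$.

A \emph{convex body} $K\subset M_\R$ is a compact convex set with nonempty interior. Its support function and its lattice width are
\[
h_K(x):=\max_{u\in K}\langle u,x\rangle,\qquad
w(K):=\min_{v\in N\setminus\{0\}}\bigl(h_K(v)+h_K(-v)\bigr).
\]

\begin{definition}
A convex body $K$ is \emph{centred} if $-K\subseteq\sigma(K)K$. To a centred body we attach the norm
\[
\|x\|:=\max_{u\in K}|\langle u,x\rangle|=\max\{h_K(x),h_K(-x)\}
\]
on $N_\R$.
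\end{definition}

Every convex body has a centred translate. If $K$ is centred and $\sigma=\sigma(K)$, then
\begin{equation}\label{norms}
0\le h_K(x)\le\|x\|\le\sigma h_K(x)\quad(x\in N_\R),\qquad
\|v\|\ge \tfrac12w(K)\quad(v\in N\setminus\{0\}).
\end{equation}
By John's theorem \cite{John} there is a Euclidean norm $|\cdot|$ on $N_\R$ with
\begin{equation}\label{john}
|x|\le\|x\|\le\sqrt n\,|x| .
\end{equation}

Let $C\subset T$ be a closed integral curve. Let $\widetilde C$ be its smooth projective model and $S\subset\widetilde C$ the finite set of points that do not lie over $C$. For $q\in S$ define $v_q\in N$ by $\langle u,v_q\rangle=-\ord_q\chi^u$. We have $\sum_{q\in S}v_q=0$, because principal divisors have degree zero. Since $\langle u,x\rangle=\log|\chi^u|$, in a local coordinate $t$ at $q$ we have
\begin{equation}\label{ends}
x=v_q\log\frac1{|t|}+O(1).
\end{equation}
The characters $\chi^u$ with $u\in P\cap M$ generate $L_P$. Hence the pullback of $L_P$ to $\widetilde C$ is the sheaf of rational functions that they generate, and the closure $\overline C\subseteq X_P$ has degree
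\begin{equation}\label{degree}
L_P\cdot\overline C=\sum_{q\in S}h_P(v_q).
\end{equation}

\subsection{Jets and lattice points}

A space of sections \emph{generates $k$-jets} at a smooth point if it maps onto the Taylor polynomials of degree at most $k$ there. For a polynomial $F$ on $M_\C$, the constant coefficient operator $F(\partial)$ satisfies $(F(\partial)\chi^u)(0)=F(u)$. This gives the following well-known criterion.

\begin{prop}[\cite{Perkinson}]\label{perk}
Let $A\subset M$ be finite. The span of the $\chi^u$ with $u\in A$ generates $k$-jets at $1\in T$ if and only if no nonzero polynomial of degree at most $k$ vanishes on $A$.
\end{prop}

We pass from Seshadri constants to jets by a standard consequence of the Kawamata--Viehweg vanishing theorem.

\begin{prop}[{\cite{Demailly}, \cite[Proposition 5.1.19]{PAG}}]\label{adjoint}
Let $L$ be a nef and big line bundle on a smooth projective variety $Y$ of dimension $n$. If $\epsilon(Y,L;p)>n+k$, then $H^0(Y,K_Y+L)$ generates $k$-jets at $p$.
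\end{prop}

\subsection{Lower bounds from segments}

Ito's combinatorial lower bound \cite{ItoDegen}, in the form given in \cite[Corollary 2.3]{ItoPerm}, proves $\epsilon(P)\ge\ell$ by exhibiting a suitable system of $n$ segments in $P$. One of them must have a rational direction and lattice length at least $\ell$. This is often sharp, but it can lose a factor of order $n$ even for symmetric polytopes.

\begin{example}
By the theorem of Conway and Thompson \cite[Chapter II, \S9]{MH}, there are self-dual Euclidean lattices $M=N$ of rank $n$ whose shortest vector has length $\lambda\ge c\sqrt n$, with $c>0$ absolute. Let $B$ be the unit ball. For large $\rho$ choose a symmetric lattice polytope with $\rho B\subseteq P\subseteq2\rho B$. Then $w(P)\ge2\rho\lambda$, whereas every segment in $P$ with a rational direction has lattice length at most
\[
\frac{4\rho}{\lambda}\le\frac{2w(P)}{c^2n}.
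\]
\end{example}

\subsection{Plurisubharmonic functions}

We abbreviate plurisubharmonic to psh and refer to \cite{Klimek}. A real-valued function of $x=\re z$ alone is psh if and only if it is convex. A supremum of psh functions is psh provided that it is upper semicontinuous. We will use the following gluing principle several times.

\begin{lemma}[{\cite[\S2.9]{Klimek}}]\label{glue}
Let $U\subseteq\Omega$ be open sets, let $f$ be psh on $\Omega$ and let $f'$ be psh on $U$. Suppose that $\limsup_{z\to z_0}f'(z)\le f(z_0)$ for all $z_0\in\Omega\cap\partial U$. Then the function equal to $\max\{f,f'\}$ on $U$ and to $f$ on $\Omega\setminus U$ is psh.
\end{lemma}

\section{Seshadri constants and lattice width}

We first reduce Theorem \ref{main} to a problem in which the lattice plays no role. We then solve that problem with the help of three lemmas.

\begin{definition}\label{poledef}
Let $K$ be a centred convex body and let $r,\kappa>0$. A \emph{pole function} for $K$ of \emph{type} $(r,\kappa)$ is a psh function $\varphi$ on $N_\C$ such that:
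\begin{enumerate}
\item $\varphi(z)\le\log|z|+O(1)$ near $0$, and $\varphi$ is locally bounded away from $0$;
\item $\varphi(x+iy)=\psi(x)$ whenever $\|y\|\ge r$, for some function $\psi$ on $N_\R$;
\item $\varphi(x+iy)\le\kappa h_K(x)+O(1)$ on $N_\C$.
\end{enumerate}
Its \emph{cost} is $r\kappa$, and $\gamma(K)$ is the infimum of the costs of all pole functions for $K$.
\end{definition}

The function $\psi$ is necessarily convex. For $\lambda>0$ the function $\varphi(\lambda z)$ has type $(r/\lambda,\lambda\kappa)$, so we may prescribe $r$ without changing the cost.

\begin{prop}\label{curves}
Let $K$ be a centred convex body that admits a pole function. Then every closed integral curve $C\subset T$ through $1$ satisfies
\[
\mult_1C\le\frac{2\gamma(K)}{\pi\,w(K)}\sum_{q\in S}h_K(v_q).
\]
\end{prop}

\begin{proof}
Put $w=w(K)$. Take a pole function $\varphi$ and rescale it so that its type $(r,\kappa)$ has $r<\pi w/2$. By \eqref{norms} the open tubes
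\[
U_v:=\{x+iy:\|y-2\pi v\|<\pi w/2\},\qquad v\in N,
\]
are pairwise disjoint. Define $\widetilde\varphi(z)=\varphi(z-2\pi iv)$ on $U_v$. On the open set where $\|y-2\pi v\|>r$ for all $v\in N$, define $\widetilde\varphi(z)=\psi(x)$. These open sets cover $N_\C$, and the definitions agree on the overlaps. Thus $\widetilde\varphi$ is psh. It is periodic, so it descends to $T$, where it is finite away from $1$ and satisfies $\widetilde\varphi\le\kappa h_K(x)+O(1)$.

Let $f$ be the pullback of $\widetilde\varphi$ to $\widetilde C\setminus S$. It is subharmonic and not identically $-\infty$. For a point $p\in\widetilde C$ over $1$, let $m_p$ be the multiplicity of the corresponding branch, so that $\sum_pm_p=\mult_1C$. In a local coordinate $t$ at $p$, the function $f-m_p\log|t|$ is bounded above. By \eqref{ends} the same is true of $f+\kappa h_K(v_q)\log|t|$ near a point $q\in S$. Both functions therefore extend subharmonically across $t=0$. Hence $f$ is integrable on $\widetilde C$, and
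\[
dd^cf\ge\sum_pm_p\delta_p-\kappa\sum_{q\in S}h_K(v_q)\delta_q ,
\]
with the normalization $dd^c\log|t|=\delta_0$. The left side has total mass zero, because $\widetilde C$ is compact. We conclude that
\[
\mult_1C\le\frac{r\kappa}{r}\sum_{q\in S}h_K(v_q).
\]
Now let $r$ tend to $\pi w/2$ with the cost $r\kappa$ fixed, and take the infimum over $\varphi$.
\end{proof}

For the construction of pole functions we fix a centred convex body $K$ and write
\[
h=h_K,\qquad\sigma=\sigma(K),\qquad b=\arctan\frac1{\sqrt\sigma},\qquad a=\frac\pi2-b .
\]
For $\zeta=\xi+i\eta\in\C$ put
\[
g_0(\xi):=\max\Bigl\{0,\ 2\sqrt\sigma\,(\xi-b),\ -\frac2{\sqrt\sigma}(\xi+a)\Bigr\}
\]
and
\[
g(\zeta):=\begin{cases}
\log\left|\dfrac{\sin\zeta}{\sin(2b-\zeta)}\right|&\text{if }-a\le\xi\le b,\\[2ex]
g_0(\xi)&\text{otherwise.}
\end{cases}
\]
Inside the strip $-a<\xi<b$, this is the Green function with pole at $0$.

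\begin{lemma}\label{strip}
The function $g$ is subharmonic on $\C$, and finite and continuous away from $0$. Near $0$ we have $g(\zeta)=\log|\zeta|+O(1)$. Moreover $g(\zeta)=g_0(\xi)$ unless $-a<\xi<b$, and
\[
0\le g_0(\xi)-g(\zeta)\le\frac1{\sqrt\sigma\,\sinh^2\eta},
\]
where the right side is $+\infty$ if $\eta=0$.
\end{lemma}

\begin{proof}
On the closed strip $\sin(2b-\zeta)$ has no zeros, and $\sin\zeta$ has only the simple zero at $0$. We have $|\sin\zeta|^2=\sin^2\xi+\sinh^2\eta$ and $\sin^2(2b-\xi)-\sin^2\xi=\sin2b\,\sin(2b-2\xi)$. So on the closed strip
\[
-g(\zeta)=\frac12\log\left(1+\frac{\sin2b\,\sin(2b-2\xi)}{\sin^2\xi+\sinh^2\eta}\right).
\]
Here $0\le2b-2\xi\le\pi$. Thus $g\le0=g_0$ on the strip, with equality on its boundary. The upper bound for $g_0-g$ follows from $\log(1+s)\le s$ and
\[
\frac{\sin2b}{2}=\frac{\sqrt\sigma}{1+\sigma}\le\frac1{\sqrt\sigma}.
\]

It remains to check subharmonicity along the two boundary lines. The derivatives taken from inside the strip are
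\begin{align*}
\partial_\xi g\big|_{\xi=b}&=\frac{\sin2b}{\sin^2b+\sinh^2\eta}\le2\cot b=2\sqrt\sigma,\\
\partial_\xi g\big|_{\xi=-a}&=-\frac{\sin2b}{\cos^2b+\sinh^2\eta}\ge-2\tan b=-\frac2{\sqrt\sigma}.
\end{align*}
Therefore $\partial_\xi g$ has a nonnegative jump when either line is crossed from left to right. Since $g$ is continuous across the lines and harmonic on both sides of them, its Laplacian is a positive measure there.
\end{proof}

We pass to $n$ variables by setting
\[
\Phi(z):=\max_{u\in K}g(\langle u,z\rangle),\qquad\Psi(x):=\max_{u\in K}g_0(\langle u,x\rangle).
\]

\begin{lemma}\label{tube}
The function $\Psi$ is convex. The function $\Phi$ is psh, is finite and continuous away from $0$, and satisfies $\Phi(z)\le\log|z|+O(1)$ near $0$. Moreover:
\begin{enumerate}
\item $\Phi(z)\le\Psi(x)$ and $0\le\Psi(x)\le2\sqrt\sigma\,h(x)$;
\item $\Phi(z)=\Psi(x)$ if $h(x)\ge b$;
\item $\Phi(z)\ge\Psi(x)-\dfrac1{\sqrt\sigma\,\sinh^2\|y\|}$ if $y\ne0$.
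\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Psi$ is a maximum of convex functions. Since $e^g$ is continuous and $K$ is compact, $e^\Phi$ is continuous. Hence $\Phi$ is an upper semicontinuous supremum of psh functions. It is finite at $z\ne0$ because $K$ spans $M_\R$, and the estimate near $0$ follows from Lemma \ref{strip}. For (1), use $g\le g_0$ and the inequalities $-\sigma h(x)\le\langle u,x\rangle\le h(x)$, which hold for all $u\in K$.

Suppose that $\Psi(x)>0$. A point $u$ at which this maximum is attained has $\langle u,x\rangle\notin[-a,b]$. So $g(\langle u,z\rangle)=\Psi(x)$ and $\Phi(z)=\Psi(x)$, which gives both (2) and (3).

Suppose now that $\Psi(x)=0$. If $h(x)\ge b$, then a point $u$ with $\langle u,x\rangle=h(x)$ shows that $\Phi(z)\ge0$. This proves (2). For (3), choose $u\in K$ with $|\langle u,y\rangle|=\|y\|$ and apply Lemma \ref{strip}.
\end{proof}

So $\Phi$ depends very little on $y$ when $\|y\|$ is large. The next lemma provides the correction that removes this dependence. Distances refer to the Euclidean norm in \eqref{john}.

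\begin{lemma}\label{quadric}
For a nonempty compact set $B\subset N_\R$, the function $|x|^2-\dist(y,B)^2$ is psh on $N_\C$.
\end{lemma}

\begin{proof}
The function is continuous. In orthonormal coordinates it equals
\[
\max_{\beta\in B}\ \re\sum_{j=1}^n(z_j-i\beta_j)^2,
\]
which is a maximum of pluriharmonic functions.
\end{proof}

\begin{theorem}\label{construction}
Every centred convex body $K$ of dimension $n$ and asymmetry $\sigma$ satisfies
\[
\gamma(K)\le\frac\pi2\sqrt\sigma\,\bigl(6+\log(n\sqrt\sigma)\bigr).
\]
\end{theorem}

\begin{proof}
Define $R>0$ and $\delta>0$ by
\[
\sinh^2R=17n\sqrt\sigma,\qquad\delta=\frac1{\sqrt\sigma\,\sinh^2R}=\frac1{17n\sigma},
\]
and let $B=\{y:\|y\|\le R\}$. By Lemmas \ref{tube} and \ref{quadric} the functions
\begin{align*}
\Phi_1(z)&:=\Phi(z)+\delta+n\delta\bigl(|x|^2-\dist(y,B)^2\bigr),\\
\Psi_1(x)&:=\Psi(x)+n\delta|x|^2
\end{align*}
are psh. We modify $\Phi_1$ first for large $y$ and then for large $x$. Set
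\[
\varphi_1:=\begin{cases}\Phi_1&\text{if }\|y\|\le R,\\ \max\{\Phi_1,\Psi_1\}&\text{if }\|y\|>R.\end{cases}
\]

\begin{claim}\label{cuty}
The function $\varphi_1$ is psh. It satisfies $\varphi_1\le\Psi_1+\delta$ everywhere, $\varphi_1=\Psi_1$ where $\|y\|\ge R+1$, and $\varphi_1\ge0$ where $h(x)\ge b$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cuty}]
If $\|y\|=R$, then $\dist(y,B)=0$, and $\Phi+\delta\ge\Psi$ by Lemma \ref{tube}(3). Thus $\Phi_1\ge\Psi_1$ there, and $\varphi_1$ is psh by Lemma \ref{glue}. From $\Phi\le\Psi$ we get
\[
\Phi_1\le\Psi_1+\delta-n\delta\dist(y,B)^2 .
\]
This gives the first inequality. If $\|y\|\ge R+1$, then $\dist(y,B)\ge1/\sqrt n$ by \eqref{john}, so $\Phi_1\le\Psi_1$ and $\varphi_1=\Psi_1$. Finally let $h(x)\ge b$. If $\|y\|\le R$, then $\varphi_1=\Psi_1+\delta$ by Lemma \ref{tube}(2), and otherwise $\varphi_1\ge\Psi_1$ by definition. In both cases $\varphi_1\ge\Psi_1\ge0$.
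\end{proof}

The function $\varphi_1$ grows quadratically in $x$. To restore linear growth, put $\tau(x)=\sqrt\sigma\,h(x)$ and $\Lambda(x)=3(\tau(x)-1)$, and set
\[
\varphi:=\begin{cases}
\varphi_1&\text{if }\tau\le1,\\
\max\{\varphi_1,\Lambda\}&\text{if }1<\tau<4,\\
\Lambda&\text{if }\tau\ge4.
\end{cases}
\]

\begin{claim}\label{cutx}
The function $\varphi$ is a pole function of type $(R+1,\,3\sqrt\sigma)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cutx}]
Where $\tau=1$ we have $h(x)=1/\sqrt\sigma\ge b$, so $\varphi_1\ge0=\Lambda$. Where $\tau\le4$ we have $\Psi\le2\tau\le8$ and $|x|\le\sigma h(x)\le4\sqrt\sigma$, so
\[
\varphi_1\le8+16n\sigma\delta+\delta\le8+\frac{16}{17}+\frac1{17}=9 .
\]
In particular $\varphi_1\le\Lambda$ where $\tau=4$. Since $\Lambda$ is convex, Lemma \ref{glue} shows that $\varphi$ is psh on each of the open sets $\{\tau<4\}$ and $\{\tau>1\}$, and hence on $N_\C$.

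The function $\varphi$ is continuous and finite away from $0$, and it equals $\Phi+O(1)$ near $0$. By Claim \ref{cuty} it depends only on $x$ where $\|y\|\ge R+1$. Finally $\varphi\le9$ where $\tau\le4$, so $\varphi\le3\sqrt\sigma\,h(x)+9$ everywhere.
\end{proof}

It remains to estimate the cost. We have $e^{2R}\le4\sinh^2R+2\le70n\sqrt\sigma$ and $2+\log70<6.25$. Therefore
\[
\gamma(K)\le3\sqrt\sigma\,(R+1)\le\frac32\sqrt\sigma\,\bigl(6.25+\log(n\sqrt\sigma)\bigr).
\]
The theorem follows because $3<\pi$ and $3\cdot6.25<6\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K\subseteq P$ be a convex body of asymmetry $\sigma$, and let $K'$ be a centred translate of $K$. Every integral curve in $X_P$ through $1$ is the closure of a curve $C\subset T$. Using \eqref{degree} and $\sum_qv_q=0$, we obtain
\[
L_P\cdot\overline C=\sum_{q\in S}h_P(v_q)\ge\sum_{q\in S}h_K(v_q)=\sum_{q\in S}h_{K'}(v_q).
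\]
By Proposition \ref{curves} and Theorem \ref{construction}, the last sum is at least
\[
\frac{\pi\,w(K)}{2\gamma(K')}\,\mult_1C\ge\frac{w(K)}{\sqrt\sigma\,\bigl(6+\log(n\sqrt\sigma)\bigr)}\,\mult_1C .
\]
This proves the general statement. If $P$ is symmetric, take $K=P$ and $\sigma=1$. The upper bound $\epsilon(P)\le w(P)$ is part of Theorem \ref{AIthm}.
\end{proof}

\begin{remark}
The symmetric case can be stated without polytopes. Let $\|\cdot\|$ be any norm on $N_\R$, and let $\lambda$ be the length of a shortest nonzero vector of $N$. The dual unit ball has lattice width $2\lambda$. After a translation in $T$, Proposition \ref{curves} and Theorem \ref{construction} show that every point $p$ of a closed integral curve $C\subset T$ satisfies
\[
\mult_pC\le\frac{6+\log n}{2\lambda}\sum_{q\in S}\|v_q\| .
\]
\end{remark}

\begin{proof}[Proof of Corollary \ref{jets}]
Let $\mu:Y\to X_P$ be a projective toric resolution. It is an isomorphism over $T$, so $\mu^*L_P$ is nef and big with Seshadri constant $\epsilon(P)$ at $1$. The space $H^0(Y,K_Y+\mu^*L_P)$ is spanned by the $\chi^u$ with $u$ an interior lattice point of $P$. By Propositions \ref{adjoint} and \ref{perk}, the inequality $\epsilon(P)>n+k$ implies $d(P)>k$. Hence $d(P)\ge\epsilon(P)-n$, and the lower bound follows from Theorem \ref{main}. The upper bound holds because the interior lattice points lie on $w(P)-1$ parallel hyperplanes. If $w(P)>(n+k)(6+\log n)$, then $d(P)>k$, and the last statement follows from Proposition \ref{perk} applied to $P\cap M$.
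\end{proof}

We end with lower bounds for the cost of pole functions. Together with Theorem \ref{construction} they prove Theorem \ref{sharp}.

\begin{prop}\label{lower}
Let $n\ge180$ and $m=\lfloor\sqrt{n/5}\rfloor$.
\begin{enumerate}
\item If $K$ is the $n$-dimensional cross-polytope, then $\gamma(K)\ge\frac2{7\pi}\log\frac m5$.
\item If $K$ is an $n$-dimensional simplex with barycentre $0$, then $\gamma(K)\ge\frac m{238}$.
\end{enumerate}
\end{prop}

\begin{proof}
Note that $m\ge6$ and $4m^2+m<n$. Let $\varphi$ be a pole function of type $(r,\kappa)$. After rescaling we may assume that $r=\frac2\pi\log\frac m5$ in case (1) and $r=\frac m{34}$ in case (2). In both cases we must show that $\kappa\ge1/7$. Averaging over the finite group of linear symmetries of $K$, we may also assume that $\varphi$ and $\psi$ are invariant under this group.

In case (1) we have $N_\C=\C^n$ and $h(x)=\|x\|=\max_j|x_j|$, and $\psi$ is invariant under signed permutations. In case (2) we write $N_\C=\C^{n+1}/\C(1,\dots,1)$. Then $h(x)=\max_jx_j-\bar x$ and $\|y\|=\max_j|y_j-\bar y|$, where a bar denotes the mean of the coordinates. In this case we pull $\varphi$ and $\psi$ back to $\C^{n+1}$ and $\R^{n+1}$, and add the linear function $\kappa\bar x$ to both. Afterwards $\psi$ is invariant under permutations and $\psi(x)\le\kappa\max_jx_j+O(1)$.

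The growth condition shows that every subgradient $\theta$ of $\psi$ has $\sum_j|\theta_j|\le\kappa$, and that all $\theta_j\ge0$ in case (2). If $\theta$ is a subgradient at $x$, then invariance gives $\langle\theta,x\rangle\ge\langle\theta,x'\rangle$ for every $x'$ in the orbit of $x$. So $|\theta_j|\le|\theta_l|$ whenever $|x_j|<|x_l|$ in case (1), and whenever $x_j<x_l$ in case (2). We deduce the following.

\begin{itemize}
\item[$(*)$] Suppose that at least $m^2$ coordinates of $x$ exceed $1$. If $|x_j|<1$ in case (1), or $x_j<1$ in case (2), then every subgradient $\theta$ at $x$ has $|\theta_j|\le\kappa/m^2$.
\end{itemize}

We now test $\varphi$ on an analytic disc. For $|s|<1$ put
\[
F(s)=\frac{2i}\pi\log(1-s)\ \text{ in case (1)},\qquad F(s)=1-\frac{1+s}{1-s}\ \text{ in case (2)}.
\]
Then $F(0)=0$ and $\re F<1$, and in case (1) also $\re F>-1$. Since $\re F$ has mean zero on each circle about $0$, the mean of $|\re F|$ on such a circle is at most $2$. Let $\rho=e^{1/m}$ and $\omega=e^{2\pi i/m}$. Define a holomorphic map $f$ on $\{|\zeta|<\rho\}$ with the following coordinates:
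\begin{itemize}
\item $m^2$ copies of each of $2\zeta,\ 2i\zeta,\ -2\zeta,\ -2i\zeta$;
\item the $m$ functions $F(\omega^j\zeta/\rho)$ with $0\le j<m$;
\item zero in all remaining places, of which there is at least one.
\end{itemize}
Let $f_0$ be obtained from $f$ by replacing the second group of coordinates by zeros.

We claim that $\|\im f(\zeta)\|\ge r$ for $1\le|\zeta|<\rho$. Write $s=\omega^j\zeta/\rho$, so that $e^{-1/m}\le|s|<1$ and $1-|s|\le1/m$. In case (1) choose $j$ with $|\arg s|\le\pi/m$. Then $|1-s|<5/m$, and hence $|\im F(s)|\ge r$. In case (2) choose $j$ such that $\alpha=\arg s$ lies in $[\pi/m,3\pi/m]$. Then $|1-s|\le\alpha+1/m\le\frac43\alpha$ and $\im s\ge e^{-1/6}\cdot\frac2\pi\alpha\ge\frac\alpha2$. Therefore
\[
|\im F(s)|=\frac{2\im s}{|1-s|^2}\ge\frac9{16\alpha}\ge\frac m{17}.
\]
Since $f$ has a zero coordinate, this gives $\|\im f(\zeta)\|\ge m/34=r$, as claimed.

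Thus $\varphi(f(\zeta))=\psi(\re f(\zeta))$ for $1\le|\zeta|<\rho$. For such $\zeta$, at least $m^2$ coordinates in the first group have real part at least $\sqrt2$. Applying $(*)$ at both $\re f(\zeta)$ and $\re f_0(\zeta)$ yields
\begin{equation}\label{compare}
\bigl|\psi(\re f(\zeta))-\psi(\re f_0(\zeta))\bigr|\le\frac\kappa{m^2}\sum_{j=0}^{m-1}\bigl|\re F(\omega^j\zeta/\rho)\bigr| .
\end{equation}
The mean of the right side on a circle about $0$ is at most $2\kappa/m$. Moreover $\psi$ is $\kappa$-Lipschitz for the maximum norm, so for $|\zeta|=1$ and $1<t<\rho$ we have
\begin{equation}\label{lipschitz}
\bigl|\psi(\re f_0(t\zeta))-\psi(\re f_0(\zeta))\bigr|\le2\kappa(t-1).
\end{equation}

Let $A(t)$ be the mean of $\varphi\circ f$ on the circle $|\zeta|=t$. Since $f(0)=0$, the function $\varphi(f(\zeta))-\log|\zeta|$ is bounded above near $0$. It is therefore subharmonic on the whole disc, and its circular means are nondecreasing. Combining this with \eqref{compare} and \eqref{lipschitz}, we find
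\[
\log t\le A(t)-A(1)\le2\kappa(t-1)+\frac{4\kappa}m\qquad(1<t<\rho).
\]
Let $t$ tend to $\rho$ and use $\rho-1\le\frac3{2m}$. This gives $1/m\le7\kappa/m$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AI} F.~Ambro and A.~Ito, \emph{Successive minima of line bundles}, Adv. Math. \textbf{365} (2020), arXiv:1901.09341.

\bibitem{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

\bibitem{Demailly} J.-P.~Demailly, \emph{Singular Hermitian metrics on positive line bundles}, in: Complex algebraic varieties (Bayreuth, 1990), Lecture Notes in Math. 1507, Springer, 1992, 87--104.

\bibitem{ItoCayley} A.~Ito, \emph{Algebro-geometric characterization of Cayley polytopes}, arXiv:1202.6663.

\bibitem{ItoDegen} A.~Ito, \emph{Seshadri constants via toric degenerations}, arXiv:1202.6664.

\bibitem{ItoSurf} A.~Ito, \emph{A note on Seshadri constants, Gromov widths of toric surfaces and lattice widths of polygons}, arXiv:2404.06026.

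\bibitem{ItoPerm} A.~Ito, \emph{Seshadri constants and Gromov widths of toric varieties associated with generalized permutohedra}, arXiv:2606.06816.

\bibitem{John} F.~John, \emph{Extremum problems with inequalities as subsidiary conditions}, in: Studies and essays presented to R.~Courant, Interscience, 1948, 187--204.

\bibitem{Klimek} M.~Klimek, \emph{Pluripotential theory}, Oxford University Press, 1991.

\bibitem{LazPeriods} R.~Lazarsfeld, \emph{Lengths of periods and Seshadri constants of abelian varieties}, Math. Res. Lett. \textbf{3} (1996), 439--447.

\bibitem{PAG} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{Lundin} M.~Lundin, \emph{The extremal PSH for the complement of convex, symmetric subsets of $\R^N$}, Michigan Math. J. \textbf{32} (1985), 197--201.

\bibitem{MH} J.~Milnor and D.~Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

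\bibitem{Perkinson} D.~Perkinson, \emph{Inflections of toric varieties}, Michigan Math. J. \textbf{48} (2000), 483--515.

\bibitem{WX} J.~Wang and F.~Xue, \emph{The flatness and subspace flatness conjectures}, arXiv:2612.28987.

\end{thebibliography}

\end{document}
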